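\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\BB}{\mathcal B}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Approximation by quotients of primes]{On approximation by quotients of primes over $\fq[T]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every positive irrational number is expected to have approximations by quotients of two primes which are almost as good as those in Dirichlet's theorem. We prove such a statement for polynomials over a fixed large finite field of any characteristic: every irrational Laurent series $\alpha$ satisfies $|\alpha-Q/P|\le |P|^{-2+160/\log q}$ for infinitely many pairs of irreducible polynomials $P,Q$. We also treat inhomogeneous systems of linear forms, and show that requiring all variables to be prime costs only $O(1/\log q)$ in the exponent of the Bugeaud--Laurent transference theorem.
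\end{abstract}

\maketitle

\section{Introduction}

How well can an irrational number be approximated by fractions built from primes? If only the denominator must be prime, the question can be attacked with exponential sums and sieves. If the numerator must be prime too, it is a binary problem, of the same kind as the Goldbach and twin prime problems. We solve the binary problem over $\fq[T]$ for every sufficiently large fixed $q$, with an exponent that tends to the best possible one as $q$ grows.

\subsection{The problem of Ramachandra}
Let $\alpha$ be a real irrational. Vinogradov showed that $\|\alpha p\|<p^{-\theta}$ has infinitely many prime solutions when $\theta<1/5$, and Matom\"aki \cite{Mat1} extended this to $\theta<1/3$. For $\alpha>0$ one expects that even
\begin{equation}\label{two primes}
|\alpha p-p'|<p^{-\theta}
\end{equation}
has infinitely many solutions in primes $p,p'$, for every $\theta<1$.

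The study of $|\alpha p-p'|$ goes back at least to Ramachandra \cite{Ram}. Harman \cite{Har} proved \eqref{two primes} for almost all $\alpha$. For arbitrary $\alpha$ it is, to our knowledge, open even with $\theta=0$. A related conjecture of Li and Pan \cite{LP}, which they proved for almost all $\alpha$, is that $p$ and $\lfloor\alpha p+\beta\rfloor$ are both prime infinitely often. With three primes the circle method applies, and Matom\"aki \cite{Mat2} obtained every exponent below $2/9$ for $|\lambda_1p_1+\lambda_2p_2+\lambda_3p_3-\beta|$.

\subsection{The problem of Ramachandra over $\fq[T]$}
Let $K_\infty=\fq((1/T))$, with $|\xi|=q^{\deg\xi}$. We write $[\xi]$ for the polynomial part of $\xi$ and $\|\xi\|=|\xi-[\xi]|$. For vectors we take the maximum over the coordinates. A \emph{prime} is an irreducible polynomial, not necessarily monic, and $\alpha\in K_\infty$ is \emph{irrational} if $\alpha\notin\fq(T)$. Logarithms are natural.

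Earlier work concerns the problem with one prime. Baier and Molla \cite{BM} obtained the analogue of the exponent $1/3$, and Molla \cite{Molla} has recently gone beyond it. For large $q$, Sawin's theorem on primes in progressions \cite{Saw2} gives an exponent close to $1$ when infinitely many convergents of $\alpha$ have squarefree denominator. These results leave the numerator unrestricted.

Binary problems over a fixed field have been solved by Sawin and Shusterman \cite{SS}, and by Gou, Wang and Xu \cite{GWX}, who prove the prime pair and Goldbach asymptotics for odd $q>10^{200}$. There the two primes have a prescribed difference or sum. Approximation with exponent near $1$ leads instead to linear forms whose coefficients are far larger than the variables.

Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $q>e^{160}$ be a prime power. For every irrational $\alpha\in K_\infty$ and every $\beta\in K_\infty$, there are infinitely many pairs of primes $P,Q\in\fq[T]$ with
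$$|\alpha P-Q-\beta|\le |P|^{-1+160/\log q}\;.$$
\end{theorem}

Thus for each $\theta<1$, the analogue of \eqref{two primes} holds for all irrational $\alpha$ once $q$ is large enough. No exponent above $1$ is possible, as one sees by taking $\beta=0$ and $\alpha$ with bounded partial quotients. The theorem also settles the analogue of the Li--Pan conjecture for every $q>10^{70}$: both $P$ and $[\alpha P+\beta]$ are prime infinitely often.

\subsection{Systems of linear forms in primes}
Let $\Theta$ be an $s\times t$ matrix over $K_\infty$. The uniform exponent $\widehat\omega$ of its transpose is the supremum of those $\omega$ such that, for every large integer $h$, the system
\begin{equation}\label{dual system}
0<|w|<q^h,\qquad \|\Theta^{\mathsf T}w\|<q^{-\omega h}
\end{equation}
has a solution $w\in\fq[T]^s$. One has $\widehat\omega\ge s/t$, with equality for almost all $\Theta$.

The transference theorem of Bugeaud and Laurent \cite{BL}, proved over $K_\infty$ by Bugeaud and Zhang \cite{BZ}, says that the exponent of approximation to $\beta$ by vectors $\Theta x-y$, with $x,y$ polynomial, is at least $1/\widehat\omega$, with equality for almost all $\beta$. We show that primes do nearly as well.

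\begin{theorem}\label{thm:systems}
Let $\kappa=20(s+t)^2/\log q$, and suppose that
$$0<\theta<\frac{1-\kappa}{\widehat\omega}-\kappa\;.$$
Then for every $\beta\in K_\infty^s$ the inequality
$$|\Theta P-Q-\beta|\le|P|^{-\theta}$$
has solutions $P\in\fq[T]^t$, $Q\in\fq[T]^s$ in which all $s+t$ coordinates are primes of arbitrarily large degree.
\end{theorem}

If $s=1$ and some entry of $\Theta$ is irrational, then the convergents of that entry show that $\widehat\omega\le1$. So for nonzero $\lambda_i$, not all in rational ratio, the form $\lambda_1P_1+\lambda_2P_2+\lambda_3P_3-\beta$ admits every positive exponent below $1-360/\log q$.

\subsection{Prime points in boxes}
Both theorems come from a counting result. Let $r\ge2$, $n\ge1$ and $\gamma=(\gamma_{il})\in\GL_r(\fq[T])$. Set
$$d_i=\max_l\deg\gamma_{il},\qquad N_i=d_i+n,\qquad N=N_1+\dots+N_r\;.$$
Given $u\in\fq[T]^r$ with $\deg u_i=N_i$ for all $i$, consider the box
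$$\BB=\{u+\gamma x:\ x\in\fq[T]^r,\ \deg x_l<n\text{ for all }l\}\;.$$
It has $q^{rn}$ elements $F=(F_1,\dots,F_r)$, and each $F_i$ has degree $N_i$ and the same leading coefficient $c_i$ as $u_i$. Let $\pi(\BB)$ be the number of $F\in\BB$ with all $F_i$ prime.

\begin{theorem}\label{thm:boxes}
For every $q$ and every such box,
$$\Big|\pi(\BB)-\frac{q^{rn}}{N_1\cdots N_r}\Big|\le 4^{7N}q^{\,rn-\frac n{2r}+r}\;.$$
\end{theorem}

For large $q$ this is an asymptotic formula even when $n$ is a small fraction of $N$. In \S\ref{sec:approx} we deduce Theorems~\ref{thm:main} and \ref{thm:systems} from it. In \S\ref{sec:boxes} we reduce it to a vanishing statement in cohomology, which is proved in \S\ref{sec:vanishing}.

For fixed degrees and $q\to\infty$, results of this type follow from the independence of the cycle structures of the $F_i$, see \cite{ABR,BB}. Such independence is obtained by making two roots of one polynomial collide, which produces a transposition in the Galois group. It controls only the top cohomology group of the variety of roots, and so saves only $q^{1/2}$. We use transpositions to control about $n/r$ cohomology groups. The weak Lefschetz theorem lets us restrict to a subvariety on which two roots always collide, and there a transposition acts trivially on each stalk.

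Our use of the variety of roots at fixed $q$ follows Sawin \cite{Saw1,Saw2}. A linear range of vanishing for sign coefficients, together with Betti number bounds from equations of low degree, is also the strategy of \cite{GWX}, where the vanishing comes from a cohomological sieve.

\section{Ramachandra's problem over $\fq[T]$}\label{sec:approx}

\subsection{From bases to prime points}
In this section we assume Theorem~\ref{thm:boxes}. Fix $\Theta$ and $\beta$, put $r=s+t$, and suppose that $\kappa=20r^2/\log q<1$.

\begin{proposition}\label{prop:transfer}
Let $a,h\ge0$ be integers, with $a$ sufficiently large in terms of $q,\Theta,\beta$, and let $n=\lfloor\kappa a/(1-\kappa)\rfloor$. Suppose that $\fq[T]^t\times\fq[T]^s$ has a basis of vectors $(x,y)$ with
\begin{equation}\label{basis}
|x|\le q^a,\qquad|\Theta x-y|\le q^{-h}\;.
\end{equation}
Then there is a vector $(P,Q)$, all of whose coordinates are primes of degree at least $n$, such that
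$$|P|\le q^{a+n},\qquad|\Theta P-Q-\beta|\le q^{n-h}\;.$$
\end{proposition}

\begin{proof}
Let $\gamma$ be the matrix whose columns are the basis vectors. Then $0\le d_i\le a+O(1)$. For each $i$, the vectors $\lambda\in\fq^r$ with $\deg(\gamma\lambda)_i<d_i$ form a hyperplane. Since $q>r$, we may choose $\lambda$ outside all of these. Write $(0,-\beta)=\gamma\xi$ with $\xi\in K_\infty^r$, and set
$$u=\gamma([\xi]+T^n\lambda)=(0,-\beta)+\gamma(T^n\lambda+[\xi]-\xi)\;.$$
Once $q^n>|\beta|$ we have $\deg u_i=d_i+n$, so $u$ and $\gamma$ define a box $\BB$. Every $(P,Q)\in\BB$ has the form $(0,-\beta)+\gamma\eta$ with $|\eta|\le q^n$, and so satisfies the two required inequalities.

It remains to see that $\pi(\BB)>0$. By the choice of $n$,
\begin{equation}\label{size of n}
\kappa(a+n)-1\le n\le\kappa(a+n)\;.
\end{equation}
Also $N\le r(a+n)+O(1)$. Hence the ratio of the error term to the main term in Theorem~\ref{thm:boxes} is at most
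$$N^r4^{7N}q^{r-\frac n{2r}}\ll(a+n)^r\exp\big((7\log4-10)\,r(a+n)\big)\;,$$
which tends to zero because $7\log 4<9.71$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Here $r=2$ and $\kappa=80/\log q<1/2$. Let $B_l/A_l$ be the convergents of $\alpha$, so that $|\alpha A_l-B_l|=1/|A_{l+1}|$. The vectors $(A_l,B_l)$ and $(A_{l+1},B_{l+1})$ form a basis which satisfies \eqref{basis} with $a=h=\deg A_{l+1}$. For large $l$, Proposition~\ref{prop:transfer} and \eqref{size of n} give primes $P,Q$ with
$$|\alpha P-Q-\beta|\le q^{2n-(a+n)}\le q^{-(1-2\kappa)(a+n)}\le|P|^{-1+2\kappa}\;.$$
Since $\deg P\ge n\to\infty$ with $l$, there are infinitely many such pairs. \qed

\subsection{Proof of Theorem~\ref{thm:systems}}
The hypothesis forces $\kappa<1$ and $\widehat\omega<\infty$. Choose $\omega>\widehat\omega$ with $\theta<(1-\kappa)/\omega-\kappa$. There are arbitrarily large $h$ for which \eqref{dual system} has no solution. For such an $h$, put $a=\lceil\omega h\rceil$ and consider the norm
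$$\rho(x,y)=\max\big(q^{-a}|x|,\ q^h|\Theta x-y|\big)\;.$$
Since $v\cdot x+w\cdot y=(v+\Theta^{\mathsf T}w)\cdot x-w\cdot(\Theta x-y)$, its dual norm is
$$\rho^*(v,w)=\max\big(q^a|v+\Theta^{\mathsf T}w|,\ q^{-h}|w|\big)\;.$$
By the choice of $h$, we have $\rho^*\ge1$ on nonzero polynomial vectors.

By Mahler's theory of successive minima \cite{Mahler}, $\fq[T]^r$ has a basis $e_1,\dots,e_r$ with $\rho(\sum\xi_le_l)=\max|\xi_l|\rho(e_l)$ for all $\xi_l\in K_\infty$. The dual basis then satisfies $\rho^*(e_l^*)=1/\rho(e_l)$. Hence $\rho(e_l)\le1$, which is \eqref{basis}.

Now $h\ge(a-1)/\omega$, and $a\ge(1-\kappa)(a+n)$ by \eqref{size of n}. So for large $h$, the prime vector given by Proposition~\ref{prop:transfer} satisfies
$$|\Theta P-Q-\beta|\le q^{1/\omega}q^{(\kappa-(1-\kappa)/\omega)(a+n)}\le q^{-\theta(a+n)}\le|P|^{-\theta}\;.$$
Its coordinates have degree at least $n$, which tends to infinity with $h$. \qed

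\section{Prime points in boxes}\label{sec:boxes}

Theorem~\ref{thm:boxes} is trivial if $n\le2r^2$, so from now on we assume $n>2r^2$.

\subsection{Congruence conditions on a box}
Let $k=\overline{\mathbb F}_q$, and let $V$ be the $k$-vector space of all
$$F=\varepsilon u+\gamma x,\qquad\varepsilon\in k,\quad x\in k[T]^r,\quad\deg x_l<n\;.$$
It has dimension $rn+1$, with coordinates $(\varepsilon,x)$. The affine subspace $\mathbf B=\{\varepsilon=1\}$ is defined over $\fq$, and $\mathbf B(\fq)=\BB$.

We regard $F_i$ as a section of $\mathcal O(N_i)$ on $\PP^1$, so that a nonzero $F_i$ has $N_i-\deg F_i$ roots at $\infty$. Likewise $x_l$ is a section of $\mathcal O(n-1)$. Effective divisors on $\Aff^1$ are identified with monic polynomials.

\begin{lemma}\label{lem:linear}
Let $D_1,\dots,D_r$ be monic polynomials and $W$ an effective divisor on $\PP^1$ disjoint from all of them, with $\deg W+\sum\deg D_i\le n$. Then the linear map
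\begin{equation}\label{restriction}
F\mapsto\big(\varepsilon,\ x|_W,\ F_1\bmod D_1,\ \dots,\ F_r\bmod D_r\big)
\end{equation}
on $V$ is surjective.
\end{lemma}

\begin{proof}
Sections of $\mathcal O(n-1)$ can be prescribed on any effective divisor of degree at most $n$. So we can prescribe $\varepsilon$, $x|_W$ and $x\bmod D_1\cdots D_r$ independently. As $\gamma$ is invertible, we can therefore prescribe $\varepsilon$, $x|_W$ and $F\bmod D_1\cdots D_r$.
\end{proof}

The $D_i$ need not be coprime to each other.

\subsection{Sums of the M\"obius function over divisors}
Let $j=(j_1,\dots,j_r)$ with $1\le j_i\le N_i$, and put $J=\sum j_i$. Define
$$S_\nu(j)=\sum_{F\in\mathbf B(\mathbb F_{q^\nu})}\ \prod_{i=1}^r\ \sum_{\substack{g_i\mid F_i\\ \deg g_i=j_i}}\mu(g_i)\;,$$
where the $g_i$ are monic, and divisors and $\mu$ are taken in $\mathbb F_{q^\nu}[T]$.

Let $X$ be the variety over $\fq$ of pairs $(F,z)$, where $F\in\mathbf B$ and $z=(z_{il})$ satisfies $F_i=c_i\prod_{l=1}^{N_i}(T-z_{il})$ for all $i$. The group
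$$G=\prod_{i=1}^r(S_{j_i}\times S_{N_i-j_i})$$
acts on $X$ by permuting the roots, with $S_{j_i}$ acting on the first $j_i$ roots of $F_i$. Let $\chi$ be the product of the sign characters of the factors $S_{j_i}$. A superscript $\chi$ denotes the $\chi$-isotypic part. Cohomology is taken over $k$, and $\ell$ is a prime not dividing $q$. The following is proved in \S\ref{sec:vanishing}.

\begin{proposition}\label{prop:vanishing}
Let $m$ be the largest integer less than $(n-1)/r$. If $J>n$, then
$$H_c^b(X,\Ql)^\chi=0\qquad\text{for }b>2rn-m+r\;.$$
\end{proposition}

We also need a theorem of Katz \cite[Theorem 12]{Katz}, see also \cite[\S1.3]{WZ}. Let $\psi$ be a nontrivial additive character of $\fq$. If $Z\subset\Aff^M$ is defined by $E$ equations of degree at most $d$, and $f$ is a polynomial of degree at most $d$, then
\begin{equation}\label{katz}
\sum_b\dim H^b_c(Z,\mathcal L_{\psi(f)})\le3(d+2)^{M+E}\;.
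\end{equation}

\begin{proposition}\label{prop:mobius}
If $J>n$, then
$$|S_1(j)|\le3\,q^{\,rn-\frac n{2r}+r}\prod_{i=1}^r4^{2N_i+5j_i-2}\;.$$
\end{proposition}

\begin{proof}
We express $S_\nu(j)$ by the trace formula in two ways. The first bounds the size of the Frobenius eigenvalues, and the second bounds their number.

Consider the $\chi$-part of the direct image of $\Ql$ under the finite map $X\to\mathbf B$. Its stalk at $F$ consists of the functions on the fibre which transform by $\chi$. The $G$-orbits in the fibre correspond to tuples of monic divisors $g_i\mid F_i$ over $k$ with $\deg g_i=j_i$. An orbit contributes a line if all $g_i$ are squarefree, and contributes nothing otherwise. Frobenius permutes these lines. On a line which it fixes, it acts by the product of the signs of its permutations of the roots of the $g_i$, which is $(-1)^J\prod\mu(g_i)$. Therefore
$$S_\nu(j)=(-1)^J\sum_b(-1)^b\tr\big(\Fr_q^\nu\mid H^b_c(X,\Ql)^\chi\big)\;.$$
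By Deligne's theorem \cite{Del}, the eigenvalues on $H^b_c$ have absolute value at most $q^{b/2}$. Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Collecting equal eigenvalues and using Proposition~\ref{prop:vanishing}, we get
\begin{equation}\label{eigenvalues}
S_\nu(j)=\sum_\lambda m_\lambda\lambda^\nu,\qquad|\lambda|\le q^{\,rn-\frac{m-r}2}\le q^{\,rn-\frac n{2r}+r}\;,
\end{equation}
with distinct nonzero $\lambda$ and nonzero integers $m_\lambda$. The sequence $S_\nu(j)$, $\nu\ge1$, determines the $\lambda$ and $m_\lambda$ uniquely.

For the second expression we write $\mu$ as a Ramanujan sum. Let $\psi_\nu$ be the composite of $\psi$ with the trace from $\mathbb F_{q^\nu}$. For monic $g$ of degree $e\ge1$,
$$\mu(g)=\sum_{\substack{\deg v<e\\ \gcd(v,g)=1}}\psi_\nu(\text{coefficient of }T^{e-1}\text{ in }v)\;.$$
Indeed, after M\"obius inversion the sum over the multiples $v$ of a divisor $g'\mid g$ vanishes unless $g'=g$. Moreover $\gcd(v,g)=1$ holds exactly when
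$$Av+Bg=1,\qquad\deg A<e,\quad\deg B<e-1$$
has a solution, and the solution is then unique.

Thus $S_\nu(j)$ is an exponential sum with linear phase over the variety of tuples $(g_i,h_i,v_i,A_i,B_i)_{i\le r}$, with $h_i$ monic of degree $N_i-j_i$, defined by
$$(c_ig_ih_i)_{i\le r}\in\mathbf B,\qquad A_iv_i+B_ig_i=1\;.$$
There are $\sum(N_i+3j_i-1)$ variables and at most $\sum(N_i+2j_i-1)$ equations, all of degree at most $2$. The trace formula, \eqref{katz} and the uniqueness in \eqref{eigenvalues} give
$$\sum_\lambda|m_\lambda|\le3\prod_i4^{2N_i+5j_i-2}\;,$$
and the proposition follows on taking $\nu=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boxes}}
The von Mangoldt function satisfies $\Lambda(f)=-\sum_{g\mid f}\mu(g)\deg g$, so
$$\sum_{F\in\BB}\prod_{i=1}^r\Lambda(F_i)=(-1)^r\sum_jj_1\cdots j_r\,S_1(j)\;.$$
If $J\le n$, then Lemma~\ref{lem:linear} with $W=0$ gives
$$S_1(j)=q^{rn-J}\prod_{i=1}^r\ \sum_{\substack{g\text{ monic}\\ \deg g=j_i}}\mu(g)\;.$$
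The inner sum is $-q$ for $j_i=1$ and $0$ for $j_i\ge2$. So the terms with $J\le n$ contribute exactly $q^{rn}$. To the other terms we apply Proposition~\ref{prop:mobius}. Since $\sum_{e\le N_i}e\,4^{2N_i+5e-2}\le N_i4^{7N_i}/15$, we obtain
\begin{equation}\label{lambda sum}
\Big|\sum_{F\in\BB}\prod_{i=1}^r\frac{\Lambda(F_i)}{N_i}-\frac{q^{rn}}{N_1\cdots N_r}\Big|\le\frac1{75}\,4^{7N}q^{\,rn-\frac n{2r}+r}\;.
\end{equation}

It remains to remove the prime powers. Fix $i$ and a divisor $e\ge2$ of $N_i$. Let $\mathbf B_i$ be the image of $\mathbf B$ under $F\mapsto F_i$, and let $Z$ be the variety of monic $w$ of degree $N_i/e$ with $c_iw^e\in\mathbf B_i$. If $F_i=c_iw^e$, then all $N_i\ge n$ roots of $F_i$ are multiple. Hence Lemma~\ref{lem:codim}(ii) below gives
$$\dim Z\le\dim\mathbf B_i-(n-1)/r\;.$$
As $Z$ is defined by equations of degree at most $e$ in $N_i/e$ variables, B\'ezout's inequality bounds the sum of the degrees of its components by $e^{N_i/e}\le2^{N_i}$. So $\#Z(\fq)\le2^{N_i}q^{\dim Z}$.

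The fibres of $\mathbf B\to\mathbf B_i$ all have the same size. Summing over $i$ and $e$, we find that at most $N2^Nq^{rn-(n-1)/r}$ points of $\BB$ have a coordinate which is a constant times a proper power. Each of them contributes at most $1$ to the sum in \eqref{lambda sum}. The remaining points contribute $\pi(\BB)$, and the theorem follows. \qed

\subsection{Discussion}
The loss of $O(1/\log q)$ in our exponents comes from the factor $4^{7N}$, which bounds the number of Frobenius eigenvalues. We have not tried to optimize it, but any bound exponential in $N$ leads to a loss of the same order. In particular we do not reach every exponent below $1$ over a single field, and we obtain no approximation result for small $q$.

\section{The cohomology of the variety of roots}\label{sec:vanishing}

We now prove Proposition~\ref{prop:vanishing}. All varieties are over $k$. Let $\PP=\PP(V)$, a projective space of dimension $rn$ which contains $\mathbf B$ as the open set $\varepsilon\ne0$.

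\subsection{Polynomials with many multiple roots}
Call a root of $F_i$ \emph{special} if it is multiple or equal to $\infty$. Call $F\in\PP$ \emph{degenerate} if some $F_i$ is zero, or if $F_1,\dots,F_r$ have at least $n$ special roots in total, counted with multiplicity. Let $\Delta\subset\PP$ be the closure of the set of degenerate points.

Let $\Gamma$ be the set of pairs of distinct points $F,F'\in\PP\setminus\Delta$ for which there are effective divisors $D_1,\dots,D_r$ on $\PP^1$, of total degree $n$, with both $F_i$ and $F_i'$ vanishing on $D_i$ for all $i$.

\begin{lemma}\label{lem:codim}
\textup{(i)} Let $D_1,\dots,D_r$ be effective divisors on $\PP^1$ of total degree $f+e\le n$, where $e$ is the total multiplicity of $\infty$. The $F\in V$ with $F_i$ vanishing on $D_i$ for all $i$ form a subspace of codimension at least $f+e/r$.

\textup{(ii)} $\Delta$ has codimension at least $(n-1)/r$ in $\PP$.

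\textup{(iii)} $\Gamma$ has codimension at least $2n/r$ in $\PP\times\PP$.
\end{lemma}

\begin{proof}
(i) For $e=0$ this is Lemma~\ref{lem:linear}. Otherwise some $D_i$ contains $\infty$ with multiplicity $e_i\ge e/r$. Take $W=(e_i-1)\infty$. The top $e_i$ coefficients of $F_i$ depend only on $(\varepsilon,x|_W)$. They are independent linear forms in these data, since $\deg u_i=N_i$ and some $\gamma_{il}$ has degree exactly $N_i-n$. By Lemma~\ref{lem:linear}, the finite parts of the divisors impose $f$ further independent conditions.

(ii) If $F$ is degenerate, then the $F_i$ vanish on divisors $D_i$ of total degree $f+e\in\{n-1,n\}$, where no $D_i$ has a finite point of multiplicity one. If some $F_i=0$, take $D_i=n\infty$ and the other divisors empty. Otherwise, start from the divisors of special roots and lower the total degree by one or two at a time. For given multiplicities, such tuples of divisors depend on at most $f/2$ parameters. So by (i) the codimension is at least $f/2+e/r\ge(n-1)/r$.

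(iii) Fix the multiplicity of $\infty$ in each $D_i$, and let $e$ be their sum. By (i), $F$ lies in a subspace of codimension at least $e/r$. Given $F$, there are finitely many choices of $(D_i)$, since no $F_i$ is zero. Each choice confines $F'$ to codimension at least $n-e+e/r$. The total is $n-e+2e/r\ge2n/r$, as $r\ge2$.
\end{proof}

\subsection{The action of a transposition}
Let $Y\to\PP\setminus\Delta$ be the pullback of the finite flat map $\prod_i(\PP^1)^{N_i}\to\prod_i\PP^{N_i}$ which sends tuples of points to their divisors. A point of $Y$ is a point $F\notin\Delta$ together with an ordering $z_{i1},\dots,z_{iN_i}$ of the roots of each $F_i$ in $\PP^1$. Let $\iota:U\to Y$ be the open set $\varepsilon\ne0$. It is also the part of $X$ lying over $\mathbf B\setminus\Delta$.

The variety $Y$ may be singular along $\varepsilon=0$, because the $F_i$ need not be independent at $T=\infty$. The next lemma says that the finite roots play no part in these singularities.

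\begin{lemma}\label{lem:local}
\textup{(i)} $U$ is smooth of pure dimension $rn$.

\textup{(ii)} Let $y\in Y(k)$ satisfy $z_{il}=z_{il'}\ne\infty$ for some $i$ and $l\ne l'$. Then the transposition $\tau$ of these two coordinates acts trivially on the stalk $(R^b\iota_*\Ql)_y$, for every $b$.
\end{lemma}

\begin{proof}
We may work on the $\mathbb G_m$-bundle $\widehat Y\to Y$ obtained by lifting $F$ to $V$. Fix any point $y\in\widehat Y(k)$. Let $I$ be the set of indices $(i,l)$ for which $z_{il}$ is a finite multiple root of $F_i$ at $y$, and let $I_\infty$ be the set for which $z_{il}=\infty$ at $y$. Over $\Aff^I\times(\PP^1)^{I_\infty}$ we have the families of divisors
$$D_i=\sum_{l:(i,l)\in I}z_{il},\qquad W_i=\sum_{l:(i,l)\in I_\infty}z_{il},\qquad W=\sum_iW_i\;.$$
Since $F\notin\Delta$, we have $\deg W+\sum\deg D_i<n$. Let $\Omega\subset\Aff^I\times(\PP^1)^{I_\infty}$ be the open set where $W$ is disjoint from all $D_i$. Let $Y'\subset V\times\Omega$ be the closed subscheme where $F_i$ vanishes on $D_i+W_i$ for all $i$. Forgetting the other roots defines a map from a neighbourhood of $y$ to $Y'$. It is \'etale at $y$, because the forgotten roots are simple.

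Let $E$ be the vector bundle over $(\PP^1)^{I_\infty}$ whose fibre is the space of data $(\varepsilon,x|_W)$. These data determine each $F_i|_{W_i}$, so the equations $F_i|_{W_i}=0$ define a closed subscheme $\Sigma\subset E$. By Lemma~\ref{lem:linear}, the map \eqref{restriction} is a surjection of vector bundles over $\Omega$, and hence is smooth. The scheme $Y'$ is the inverse image of the subscheme where the first two components lie in $\Sigma$ and the others are zero. That subscheme is an open subset of $\Aff^I\times\Sigma$. It follows that
$$\varphi:\widehat Y\to\Sigma,\qquad(F,z)\mapsto\big((z_{il})_{(i,l)\in I_\infty},\ \varepsilon,\ x|_W\big)$$
is smooth at $y$.

If $\varepsilon\ne0$ at $y$, then $I_\infty$ is empty and $\Sigma=\Aff^1$, so $\widehat Y$ is smooth at $y$. As $Y$ is finite and flat over $\PP\setminus\Delta$, this proves (i).

In general, the set $\varepsilon\ne0$ is the inverse image under $\varphi$ of an open set $\iota':\Sigma^\circ\to\Sigma$. By smooth base change, the natural map
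$$(R^b\iota'_*\Ql)_{\varphi(y)}\to(R^b\iota_*\Ql)_y$$
is an isomorphism. In the situation of (ii) both indices lie in $I$, so $\tau y=y$ and $\varphi\circ\tau=\varphi$. The isomorphism is therefore $\tau$-equivariant for the trivial action on its source.
\end{proof}

\subsection{The weak Lefschetz theorem}
Say that a constructible complex $\mathcal K$ has \emph{depth at least $d$} if $\mathcal K[d]\in{}^pD^{\ge0}$ for the middle perversity. We need three standard facts.

\begin{itemize}
\item[(a)] If $U$ is smooth of pure dimension $d$ and $f:U\to Z$ is quasi-finite, then $Rf_*\Ql$ has depth at least $d$.
\item[(b)] Let $Z'\subset Z$ be closed, with $Z\setminus Z'\to Z$ an affine morphism. If $\mathcal K$ has depth at least $d$, then $\mathcal K|_{Z'}$ has depth at least $d-1$.
\item[(c)] Let $Z$ be projective and $Z'\subset Z$ closed with affine complement. If $\mathcal K$ has depth at least $d$, then $H^b(Z,\mathcal K)\to H^b(Z',\mathcal K)$ is injective for $b<d$.
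\end{itemize}

Fact (a) is the left $t$-exactness of quasi-finite direct images \cite[2.2.5]{BBD}. Fact (b) follows from the $t$-exactness of extension by zero along an affine open immersion \cite[4.1.3]{BBD}. Fact (c) follows from Artin's vanishing theorem \cite[\S4.1]{BBD}, which gives $H^b_c(Z\setminus Z',\mathcal K)=0$ for $b<d$. None of them requires $Z'$ to be in general position.

\subsection{Proof of Proposition~\ref{prop:vanishing}}
We first show that
\begin{equation}\label{low vanishing}
H^b(U,\Ql)^\chi=0\qquad\text{for }b<m-r\;.
\end{equation}
Put $\mathcal K=R\iota_*\Ql$, a $G$-equivariant complex on $Y$.

\smallskip
\emph{Step 1: restriction to a general linear space.}
Let $L\subset\PP$ be a general linear subspace of dimension $m$. Since $m<(n-1)/r$, it misses $\Delta$ by Lemma~\ref{lem:codim}(ii). Containing two given distinct points is a condition of codimension $2(rn-m)$ on $L$, and $\dim\Gamma<2(rn-m)$ by Lemma~\ref{lem:codim}(iii). So $L\times L$ misses $\Gamma$.

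Let $Y_L\subset Y$ be the inverse image of $L$. It is finite over $L$, hence projective. By (a) and (b), $\mathcal K|_{Y_L}$ has depth at least $m$. The direct image of $\Ql$ under the quasi-finite map $U\to\PP$ has depth at least $rn$. We apply (b) and (c) to it along a chain of hyperplanes from $\PP$ down to $L$. By proper base change for $Y\to\PP\setminus\Delta$, the conclusion is that
$$H^b(U,\Ql)\to H^b(Y_L,\mathcal K)$$
is injective for $b\le m$.

\smallskip
\emph{Step 2: forcing two roots to collide.}
Consider the $G$-invariant map
$$\sigma:Y_L\to\PP^J,\qquad(F,z)\mapsto\sum_{i=1}^r\sum_{l\le j_i}z_{il}$$
to the space of effective divisors of degree $J$ on $\PP^1$. We claim that it is finite. A given divisor splits in finitely many ways as $\sum D_i$ with $D_i$ effective of degree $j_i$. For each splitting, at most one $F\in L$ has every $F_i$ vanishing on $D_i$, because $J>n$ and $L\times L$ misses $\Gamma$. So $\sigma$ is proper with finite fibres, as claimed.

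The divisors which contain the point $T=0$ with multiplicity at least $r+1$ form an intersection of $r+1$ hyperplanes in $\PP^J$. Let $Z\subset Y_L$ be its inverse image. Since $\sigma$ is finite, each successive hyperplane section has affine complement in the previous one. Applying (b) and (c) $r+1$ times, we see that
$$H^b(Y_L,\mathcal K)\to H^b(Z,\mathcal K)$$
is injective for $b<m-r$. Both restriction maps are $G$-equivariant.

\smallskip
\emph{Step 3: the character $\chi$ does not occur on $Z$.}
Let $y\in Z(k)$. At least $r+1$ of the roots $z_{il}$ with $l\le j_i$ equal $0$, so two of them have the same index $i$. Their transposition $\tau\in G$ fixes $y$ and has $\chi(\tau)=-1$. By Lemma~\ref{lem:local}(ii), it acts trivially on the cohomology of $\mathcal K_y$.

Now push $\mathcal K|_Z$ forward along the finite $G$-invariant map $Z\to L$. The cohomology of each stalk is a sum of representations induced from stabilizers of points $y\in Z$. By Frobenius reciprocity, none of these contains $\chi$. So the $\chi$-part of the direct image is zero, and $H^b(Z,\mathcal K)^\chi=0$ for all $b$. Together with Steps 1 and 2, this proves \eqref{low vanishing}.

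\smallskip
Finally we return to $X$. By Lemma~\ref{lem:local}(i) and Poincar\'e duality, \eqref{low vanishing} gives $H^b_c(U,\Ql)^\chi=0$ for $b>2rn-m+r$. The complement $X\setminus U$ is finite over $\mathbf B\cap\Delta$, so it has dimension less than $rn-m$. Hence $H^b_c(X\setminus U,\Ql)=0$ for $b\ge2rn-2m$. The excision sequence now gives $H^b_c(X,\Ql)^\chi=0$ for $b>2rn-m+r$. \qed

\end{document}
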